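\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
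\newcommand{\fp}{\mathfrak p}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf 1}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Linear Equations in Low-Lying Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a system of primitive linear forms of finite complexity. We prove that for
almost all real quadratic discriminants, ordered by regulator, every translate
of this system in the class group is realized by closed geodesics lying in one
compact subset of the modular surface. In particular, low-lying geodesics form
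arithmetic progressions of any prescribed length under Gauss composition. The
proof bounds Gowers norms of all orders with a power saving, using Hecke
correspondences and the spectrum of congruence surfaces cut along geodesics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The closed geodesics of a given discriminant on the modular surface form a
finite abelian group under Gauss composition. By Duke's theorem \cite{Duk88},
this group equidistributes as the discriminant grows. Einsiedler,
Lindenstrauss, Michel and Venkatesh \cite{ELMV09} asked whether individual
geodesics of fundamental discriminant can nevertheless stay in a fixed compact
set. The first candidates were Markov's geodesics, and these occupy a special
place in the group: they are reciprocal, so their order divides four
\cite{Sar07}.

Bourgain and Kontorovich answered the question affirmatively in \cite{BK17},
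and showed in \cite{BK19} that the geodesics can be taken reciprocal. Staying
low is therefore compatible with one particular equation in the class group. In
this paper we show that, for almost every discriminant, it is compatible with
all linear patterns of finite complexity.

\subsection{Statement of the Main Theorem}\

Let $\cX=\PSL_2(\Z)\backslash\PSL_2(\R)$ be the unit tangent bundle of the
modular surface. We need three definitions.

\begin{Def}
Once a compact set $\cY\subset\cX$ is chosen, the closed geodesics contained in
it are called {\bf low-lying}.
\end{Def}

\begin{Def}
For a positive non-square discriminant $D$, let $\Cl(D)$ be the narrow
{\bf class group} of the order of discriminant $D$, written additively, and let
$h(D)$ be its cardinality. Its elements are identified with the oriented
primitive closed geodesics of discriminant $D$. Let $(t_D,u_D)$ be the least
positive solution of $t^2-Du^2=4$. We call $t_D$ the {\bf trace} of $D$. The
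geodesics have common length $\ell_D$, where $t_D=2\cosh(\ell_D/2)$.
\end{Def}

\begin{Def}
A system of linear forms $\psi_1,\dots,\psi_r:\Z^d\to\Z$ has {\bf finite
complexity} if each form has coprime coefficients and no two are proportional.
\end{Def}

An example is $x,x+y,\dots,x+(r-1)y$. We order discriminants by trace, that is,
by regulator. There are $\asymp X$ of them with $t_D<X$, see \cite{Sar82}. The
following is known about the number of low-lying classes.

\begin{thm}[Bourgain--Kontorovich \cite{BK17}]\label{thm:BK}
For each $\eta>0$ there is a compact $\cY$ such that, for large $T$, more than
$T^{1/2-\eta}$ fundamental discriminants $D\le T$ have more than
$h(D)^{1-\eta}$ low-lying classes. Conversely, for each compact $\cY$ there is
an $\eta>0$ such that all large $D$ have fewer than $h(D)^{1-\eta}$.
\end{thm}

So the low-lying classes are sparse by a power, and no theorem of Szemer\'edi
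type applies to them. Our main result is that they nonetheless contain every
pattern of finite complexity.

\begin{thm}[Main Theorem]\label{thm:1}
Let $\psi_1,\dots,\psi_r:\Z^d\to\Z$ have finite complexity. There is a
$\kappa>0$, and for every $\eta>0$ a compact set $\cY\subset\cX$, with the
following property. For all but $O(X^{1-\kappa})$ discriminants $D$ with
$t_D<X$, and for all $b_1,\dots,b_r\in\Cl(D)$,
$$
\#\{\bx\in\Cl(D)^d:\ b_i+\psi_i(\bx)\text{ is low-lying for each }i\}
\ \ge\ h(D)^d\,t_D^{-\eta}.
$$
\end{thm}

\begin{cor}\label{cor:1}
For each $r\ge2$ there are a compact $\cY$ and a $\kappa>0$ such that the
following hold for all but $O(X^{1-\kappa})$ discriminants with $t_D<X$.
\begin{enumerate}
\item[(i)] The group $\Cl(D)$ contains an arithmetic progression of $r$
distinct low-lying geodesics.
\item[(ii)] For every $b\in\Cl(D)$ there are $x_1,\dots,x_r\in\Cl(D)$ such that
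the $2^r-1$ classes $b+\sum_{i\in I}x_i$, with $I\ne\emptyset$, are distinct
and low-lying.
\end{enumerate}
\end{cor}

\begin{rmk}
Since the exceptional set is smaller by a power, these statements hold for
almost all fundamental discriminants. They also hold for almost all fundamental
discriminants having a reciprocal class, because \cite{BK19} supplies
$X^{1-o(1)}$ of those.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:BK} treats a single class, for $X^{1-\eta}$ of the $\asymp X$
discriminants. Toward the Local-Global Conjecture, which predicts low-lying
geodesics of every large trace, \cite{BK18} obtains the exponent of distribution
$1/3-\eta$. Shkredov \cite{Shk26} and Zhang \cite{Zha26} have announced a proof
of Zaremba's conjecture, which bears on special traces through Mercat's
construction \cite{Mer13}. We use none of these works. The class group enters
the equidistribution theorems of Popa \cite{Pop06} and Harcos--Michel
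\cite{HM06}, but those concern characters and fixed test functions, and do not
detect a set of classes that is sparse by a power.
\end{rmk}

\begin{rmk}
We do not remove the exceptional set, and we prove nothing about fundamental
Markov geodesics. Systems with two proportional forms are also beyond the
method. Theorem \ref{thm:1} does not contain the theorem of \cite{BK19}, since
the equation defining reciprocity leaves no free variable.
\end{rmk}

\subsection{Ingredients}\

Progressions of length four or more are not controlled by characters. Following
Gowers \cite{Gow01} and Green--Tao \cite{GT10}, we reduce Theorem \ref{thm:1}
to a bound for uniformity norms of a weight supported on low-lying classes
(Theorem \ref{thm:unif}). The bound must save a power to compensate for the
sparsity. We prove it directly, without an inverse theorem, in three steps.

First, a uniformity norm can only increase when the sides of its cubes are
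restricted to classes of small prime ideals. Such ideals act through Hecke
correspondences. After summing over $D$, the class group therefore disappears,
and we are left counting closed geodesics on a congruence cover of $\cX$, subject
to conditions on each of $2^k$ projections. This use of small ideals comes from
Linnik's ergodic method, see \cite{EMV13}, and from Venkatesh's work on sparse
equidistribution \cite{Ven10}.

Second, we keep a geodesic low by forbidding it to cross certain cuts, which run
from cusp to cusp on a congruence surface. Cutting is a known way to make thin
groups of large exponent; see McMullen's construction as described in
\cite{Mag15}. We show that \emph{any} system of cuts inherits an absolute
spectral gap from Selberg's theorem. The inequality behind this plays a role
similar to that of Gamburd's collar lemma \cite{Gam02}. It leads to a prime
geodesic theorem that is uniform in the cover and in the cuts.

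Third, the main terms in these counts must cancel. Each is determined by an
escape rate, and the spectral gap for Hecke operators shows that the escape
rates of the different projections add up, with an error which is a negative
power of the primes involved.

\subsection{Organization}\

Section \ref{sec:prelim} collects the tools, including the theory of cut
surfaces. In \S\ref{sec:setup} we construct the weight, state the Uniformity
Theorem, and introduce a positive sum which controls it. The two parts of this
sum are estimated in \S\ref{sec:main} and \S\ref{sec:err}. The Uniformity
Theorem is proved in \S\ref{sec:unif}, and Theorem \ref{thm:1} in
\S\ref{sec:final}.

\subsection{Notation}\

We view $\cX$ as the space of lattices $\Z^2g\subset\R^2$ up to scaling. The
geodesic flow is right multiplication by
$a_s=\operatorname{diag}(e^{s/2},e^{-s/2})$. Put $\G(1)=\PSL_2(\Z)$ and
$\hgt(z)=\max_{\g\in\G(1)}\Im\g z$. The Farey edges are the $\G(1)$-translates
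of the geodesic from $0$ to $\infty$. The symbol $\E$ denotes an average, and
$\Delta=\operatorname{div}\circ\operatorname{grad}$. Implied constants in
\S\ref{sec:cut} are absolute. Elsewhere they may depend on the fixed parameters
$k,n,m,\eta$, on the forms $\psi_i$, and on a small $\vep>0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Uniformity Norms}\

For a real function $F$ on a product $A_1\times\dots\times A_k$ of finite sets,
let
$$
\|F\|_\square^{2^k}\ :=\ \E_{y_i^0,y_i^1\in A_i}\
\prod_{\omega\in\{0,1\}^k}F(y_1^{\omega_1},\dots,y_k^{\omega_k}).
$$
The right side is non-negative, and $\|\cdot\|_\square$ is a seminorm. If $F_i$
does not depend on the $i$th variable, then
\begin{equation}\label{eq:box}
|\E FF_1\cdots F_k|\ \le\ \|F\|_\square\prod_i\sup|F_i|.
\end{equation}
See \cite[Appendix B]{GT10}. Now let $g$ be a real function on a finite abelian
group $\cG$, and let $A_i$ be non-empty finite multisets in $\cG$. Set
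$$
B(g;A_1,\dots,A_k)\ :=\ \E_{x\in\cG}\|g(x+y_1+\dots+y_k)\|_\square^{2^k},
$$
the box norm being taken in $y_i\in A_i$, and
$$
\|g\|_{k,n}\ :=\ B(g;n\cG,\dots,n\cG)^{1/2^k}.
$$
For $n=1$ this is the Gowers $U^k$ norm. We allow $n>1$ because class groups
might have much torsion.

\begin{lem}\label{lem:mono}\
\begin{enumerate}
\item[(a)] If each $A_i$ lies in a subgroup $\cH_i$, then
$$B(g;\cH_1,\dots,\cH_k)\le B(g;A_1,\dots,A_k).$$
\item[(b)] $|\E g|\le\|g\|_{1,n}\le\|g\|_{2,n}\le\cdots$.
\item[(c)] $\|g\|_{2,n}^4\ge(\E g^2)^2/|n\cG|$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix the variables of index other than $i$, and let $F$ be the product of the
$2^{k-1}$ corresponding translates of $g$. Then $B$ is an average of the
quantities
$$
\E_x\Big|\E_{y\in A_i}F(x+y)\Big|^2 .
$$
Averaging over $\cH_i$ is a contraction of $L^2(\cG)$ which absorbs the average
over $A_i$. This gives (a). The same quantity is at least $(\E F)^2$, and (b)
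follows by Cauchy--Schwarz. For (c), take $i=2$ and keep only the terms with
$y_1^0=y_1^1$.
\end{proof}

\subsection{Local Estimates}\

By a {\bf periodic pair} we mean a pair $(\gL,\ell)$ with $\ell>0$ and
$\gL a_\ell=\gL$, where $\gL$ is taken modulo the flow. Periodic pairs
correspond to hyperbolic conjugacy classes in $\G(1)$, primitive or not. We
write $t=2\cosh(\ell/2)$ for the trace and $\ell_0$ for the least period. If
$\gL$ lies on the geodesic $x\in\Cl(D)$, then $\gL$ is an invertible module over
the order of discriminant $D$, acting by diagonal matrices. For an invertible
ideal $\fa$, the lattice $\fa\gL$ lies on the geodesic $x+[\fa]$. The class
number formula and Siegel's theorem give
\begin{equation}\label{eq:class}
\sum_{(\gL,\ell)\text{ of trace }t}\ell_0\ \ll\ t^{1+\vep},
\qquad h(D)\ell_D\ \gg\ D^{1/2-\vep}.
\end{equation}

Fix $n\ge1$. For an odd prime $p$, let $S_p(\gL,\ell)$ be the set of sublattices
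$\gL'\subset\gL$ with $\gL'a_\ell=\gL'$ and $\gL/\gL'\cong\Z/p^n$.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item[(a)] We have $|S_p(\gL,\ell)|\le2p^j$, where $j\le n$ is maximal subject
to $p^{2j}\mid t^2-4$.
\item[(b)] Suppose that $\gL$ has discriminant $D$ and $p^2\nmid t_D^2-4$. Then
$S_p(\gL,\ell_D)$ consists of lattices $\fp^n\gL$, where $\fp$ runs over a set
of invertible prime ideals independent of $\gL$. This set has two elements if
$\big(\frac{t_D^2-4}p\big)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Sublattices with quotient $\Z/p^n$ have the form $\Z v+p^n\gL$, with
$v\in\mathbb P^1(\Z/p^n)$. Such a sublattice is stable when
$\det(v,va_\ell)\equiv0\ (p^n)$, the determinant being taken in a basis of
$\gL$. This is a quadratic form in $v$ of discriminant $t^2-4$. If $j=n$, then
(a) is trivial. Otherwise, over $\Z_p$ the form is a unit times
$p^a(x^2-cp^by^2)$, with $c$ a unit and $a+\lfloor b/2\rfloor=j<n$. The last
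factor has at most $2p^{\lfloor b/2\rfloor}$ projective zeros modulo $p^{n-a}$,
and each has $p^a$ lifts. This proves (a).

In (b), the order generated by $a_{\ell_D}$ is maximal at $p$. So the members of
$S_p$ are the lattices $\fa\gL$, where $\fa$ has norm $p^n$ and is not divisible
by $p$. Such an $\fa$ is the $n$th power of a prime ideal.
\end{proof}

\begin{lem}\label{lem:good}
Let $2\le Y\le X^{1/4}$ and $U\ge1$, and let $\cP$ be the set of primes in
$(Y,2Y]$. With $O(X^{1+\vep}(Y^{-1}+U^{-1/2}))$ exceptions, the discriminants
with $t=t_D\le X$ have the following three properties:
\begin{enumerate}
\item[(i)] $u_D\le U$;
\item[(ii)] $p^2\nmid t^2-4$ for all $p\in\cP$;
\item[(iii)] $\big(\frac{t^2-4}p\big)=1$ for at least a quarter of the
$p\in\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
Each trace belongs to $O(X^\vep)$ discriminants, so we count traces. If (i)
fails, then $t-2$ or $t+2$ is divisible by some $v^2$ with $v\gg\sqrt U$. This
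happens for $O(XU^{-1/2})$ traces. Property (ii) fails for $O(X/Y)$ traces.

For (iii) we may assume $Y>X^\vep$, so that only $O(1)$ primes of $\cP$ divide
$t^2-4$. The sum of $\big(\frac{t^2-4}p\big)$ over $t\bmod p$ equals $-1$. Hence
$$
\sum_{t\le X}\Big|\sum_{p\in\cP}\Big(\frac{t^2-4}p\Big)\Big|^2
\ \ll\ X|\cP|+Y^4,
$$
and (iii) fails for $O(X/|\cP|)$ traces.
\end{proof}

\subsection{Spectral Estimates for Cut Surfaces}\label{sec:cut}\

\begin{Def}
A {\bf cut surface} of size at most $V$ is a pair $(\G,\cL)$ of the following
kind. The group $\G$ is a congruence subgroup of index at most $V$ in $\G(1)$.
The set $\cL$ of {\bf cuts} is a $\G$-invariant family of geodesics in $\bH$ with
endpoints in $\mathbb P^1(\Q)$. For $R\ge1$ and $\g\in\G(1)$, at most $Ve^{2R}$
cuts meet the ball of radius $R$ about $\g i$.
\end{Def}

The cuts may cross each other, and there may be none. A geodesic, or a segment,
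which meets no cut is {\bf uncut}. The components of $\bH\setminus\bigcup\cL$
are convex, and we call them {\bf chambers}. Writing $\G_C$ for the stabilizer
in $\G$ of a chamber $C$, put
$$
S=\G\backslash\bH,\qquad
S^\circ=\bigsqcup_{C\bmod\G}\G_C\backslash C,\qquad
\widehat S=\bigsqcup_{C\bmod\G}\G_C\backslash\bH .
$$
Thus $S^\circ$ is both a subset of $\widehat S$ and the complement of the cuts in
$S$. For the rest of the paper,
$$
\sigma:=1/200,\qquad\lambda_*:=\sigma(1-\sigma).
$$
We use Selberg's theorem \cite{Sel65} that the spectrum of $-\Delta$ on the
functions of mean zero in $L^2(S)$ lies in $[3/16,\infty)$.

\begin{lem}\label{lem:gap}
The spectral subspace of $-\Delta$ on $L^2(\widehat S)$ belonging to
$[0,\lambda_*]$ has dimension at most one. If $\cL\ne\emptyset$, then $0$ is not
an eigenvalue.
\end{lem}
\begin{proof}
If $\cL=\emptyset$, this is Selberg's theorem. Otherwise fix a chamber $C$. For
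$l\in\cL$, let $b_l$ be the signed distance to $l$, taken negative on $C$. Put
$$
\Phi(b)=\int_{-1}^{\max(b,-1)}\frac{\sinh s+\sinh1}{\cosh s}\,ds,
\qquad F=\sup_{l\in\cL}\Phi(b_l).
$$
On functions of $b_l$ the Laplacian is $\partial_b^2+\tanh b\,\partial_b$.
So $\Phi(b_l)$ is $C^1$ and subharmonic, with Laplacian $1$ where $b_l>-1$. Also
$0\le\Phi'\le\cosh1$. It follows that $F$ is $\G_C$-invariant,
$\cosh1$-Lipschitz and subharmonic.

Moreover $\Delta F\ge1$ on the open set $\{F>0\}$, as a distribution. Indeed,
near a point of this set only cuts with $b_l>-1$ matter, and after subtracting a
local solution of $\Delta v=1$ we again have a supremum of subharmonic
functions.

Do this for each chamber. For $f\in C_c^\infty(\widehat S)$ we obtain
$$
\int_{F>0}f^2\ \le\ \int f^2\Delta F\ =\ -2\int f\,\nabla f\cdot\nabla F
\ \le\ 2\cosh 1\,\Big(\int_{F>0}f^2\Big)^{1/2}\|\nabla f\|_2 .
$$
Therefore
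\begin{equation}\label{eq:hardy}
\int_{F>0}f^2\ \le\ 10\,\|\nabla f\|_2^2,
\end{equation}
and this extends to $H^1(\widehat S)$ by density. The set $\{F>0\}$ meets every
component of $\widehat S$, so $0$ is not an eigenvalue.

Let $\chi(z)=\min(1,\dist(z,\bH\setminus C))$ on the component belonging to $C$.
It vanishes outside $S^\circ$ and equals $1$ where $F=0$. In particular we may
regard $\chi f$ as an element of $H^1(S)$. If $f$ is a unit vector in the
spectral subspace, then $\|\nabla f\|_2^2\le\lambda_*$, and \eqref{eq:hardy}
gives
$$
\|\chi f\|_2^2\ge1-10\lambda_*,\qquad
\|\nabla(\chi f)\|_2^2\le(1+\sqrt{10})^2\lambda_* .
$$
The Rayleigh quotient of $\chi f$ is thus less than $1/10$. If the subspace had
dimension two or more, we could choose $f$ so that $\chi f$ has mean zero on
$S$, contradicting Selberg's theorem.
\end{proof}

When this subspace is non-zero, we write its eigenvalue as $\alpha(1-\alpha)$
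with $0\le\alpha\le\sigma$, and call $\alpha$ the {\bf escape rate}. Let $P(T)$
be the probability that a geodesic segment of length $T$, with Haar-random
initial vector in $\G\backslash\PSL_2(\R)$, is uncut.

\begin{lem}\label{lem:escape}
If $1-P(1)$ is smaller than an absolute constant, then the escape rate exists,
$\alpha\ll1-P(1)$, and there is a constant $c\asymp1$ such that
$$
P(T)\ =\ c\,e^{-\alpha T}+O(e^{-\sigma T})\qquad(T\ge0).
$$
\end{lem}
\begin{proof}
By convexity, a segment starting in a chamber is uncut exactly when it ends in
that chamber. Let $A_T$ be the operator on $L^2(\widehat S)$ which averages over
circles of radius $T$, and let $\Xi_\lambda$ be the spherical function of
eigenvalue $\lambda$. Then
$$
P(T)\ =\ \frac{\langle A_T\bo_{S^\circ},\bo_{S^\circ}\rangle}{\area(S)}
\ =\ \int\Xi_\lambda(T)\,d\rho(\lambda),
$$
where $\rho$ is a probability measure on the spectrum. We recall three standard
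properties of $\Xi$:
\begin{itemize}
\item $|\Xi_\lambda|\le\Xi_{\lambda_*}$ for $\lambda\ge\lambda_*$;
\item $\Xi_{a(1-a)}(T)=c_ae^{-aT}+O(e^{-T/2})$ for $0\le a\le\sigma$, with
$c_a\asymp1$;
\item $1-\Xi_\lambda(1)\gg\min(\lambda,\lambda_*)$.
\end{itemize}
By the last one, $\int\min(\lambda,\lambda_*)\,d\rho\ll1-P(1)$. So $\rho$ gives
mass at least $1/2$ to $[0,\lambda_*]$. By Lemma \ref{lem:gap}, this mass is a
single atom, which then lies at a point $\ll1-P(1)$. The first two properties
give the asymptotic formula.
\end{proof}

The key estimate of this section is a prime geodesic theorem whose error term is
polynomial in $V$.

\begin{prop}\label{prop:pgt}
Let $(\G,\cL)$ have size at most $V$ and escape rate $\alpha\le\sigma/20$. Let
$L\ge9/\sigma$, and let $w$ be smooth and supported in $[L-1,L+1]$, with
$\|w\|_{C^4}\le1$. Then
$$
\sum_{\text{\rm uncut}}\ell_0\,w(\ell)\ =\ \int w(s)e^{(1-\alpha)s}\,ds
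+O\big(V^3e^{(1-\sigma/18)L}\big).
$$
The sum is over the hyperbolic conjugacy classes of $\G$ with uncut axis, $\ell$
is the length, and $\ell_0$ is the length of the underlying primitive class of
$\G$.
\end{prop}
\begin{proof}
If a hyperbolic $\g\in\G$ has its axis in a chamber $C$, then its centralizer
lies in $\G_C$. Conversely, if $\g\in\G_C$ is hyperbolic, then its axis lies in
$\overline C$ by convexity. Having irrational endpoints, the axis is not a cut,
so it lies in $C$. The sum is therefore over the hyperbolic classes of the
groups $\G_C$, with $C$ taken modulo $\G$.

Let $K(z,z')$ be the point-pair invariant whose Selberg transform is
$$
H(\tfrac14+\tau^2)=\int_\R2\sinh(|s|/2)\,w(|s|)\,e^{i\tau s}\,ds .
$$
The inversion formula \cite[Ch.~1]{Iwa02} shows that $K$ is smooth, that
$K\ll1$, and that $K$ vanishes at distances above $L+1$. We have
\begin{equation}\label{eq:H0}
H_0:=H(\alpha(1-\alpha))=\int w(s)e^{(1-\alpha)s}\,ds+O(e^{L/2}),
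\end{equation}
and $(1+\lambda)^2H(\lambda)\ll e^{(1-\sigma)L}$ for $\lambda\ge\lambda_*$.
On $\G_C\backslash\bH$, let $\cK(z)$ be the sum of $K(z,\g z)$ over the
hyperbolic $\g\in\G_C$. The usual unfolding \cite[Ch.~10]{Iwa02} gives
\begin{equation}\label{eq:unfold}
\sum_{\text{uncut}}\ell_0\,w(\ell)=\int_{\widehat S}\cK .
\end{equation}

Let $\varphi$ be a real unit eigenfunction for $\alpha(1-\alpha)$. For $R\ge1$,
define $\cU_R\subset\widehat S$ as follows: in the component belonging to $C$,
take the points within distance $R$ of some $z'\in C$ with $\hgt(z')\le e^R$.
These sets exhaust $\widehat S$. In Steps 1 and 2 we assume $R\le L$.

\smallskip
{\it Step 1: inside $\cU_R$.} A point $z'$ as above is within $R+1$ of
$\G(1)i$, and this orbit has at most $V$ points modulo $\G$. The ball of radius
$R+1$ about any of them meets $O(Ve^{2R})$ cuts, hence $O(V^2e^{4R})$ chambers.
So $\cU_R$ is covered by $O(V^3e^{4R})$ balls of radius $2R+1$ centered at
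points of $\G(1)i$. Consequently $\area(\cU_R)\ll V^3e^{6R}$, and
$\hgt\ll e^{2R}$ on $\cU_R$.

On the orthogonal complement of $\varphi$, the operator $H(-\Delta)$ equals
$(1-\Delta)^{-1}M(1-\Delta)^{-1}$ with $\|M\|\ll e^{(1-\sigma)L}$. On the
diagonal, its kernel is thus at most $\|M\|$ times that of $(1-\Delta)^{-2}$ in
absolute value. The kernel of $(1-\Delta)^{-2}$ on $\bH$ is positive and is
$O(e^{-3s/2})$ at distance $s$. Only $O(\hgt(z)e^s)$ elements of $\G(1)$ move $z$
by at most $s$. Enlarging $\G_C$ to $\G(1)$ in the latter kernel, we get
$$
\sum_{\g\in\G_C}K(z,\g z)=H_0\varphi(z)^2+O\big(\hgt(z)e^{(1-\sigma)L}\big).
$$
To remove the non-hyperbolic terms, conjugate so that $\dist(z,i)\le2R+1$. The
contributing matrices then have entries $O(e^{L/2+2R})$ and trace in $[-2,2]$.
By the divisor bound there are $O(e^{2L/3+2R})$ of them. Altogether,
\begin{equation}\label{eq:inside}
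\int_{\cU_R}|\cK-H_0\varphi^2|\ \ll\ V^3e^{8R+(1-\sigma)L}.
\end{equation}

\smallskip
{\it Step 2: outside $\cU_R$.} We unfold again. A point at distance $s$ from the
axis of $\g$ is moved a distance $d$ with
$\sinh(d/2)=\cosh s\,\sinh(\ell/2)$. So $K(z,\g z)$ is supported where
$\cosh s\ll e^{(L-\ell)/2}$, and this region has area $O(e^{(L-\ell)/2})$ per
unit length of the axis. For a point of this region outside $\cU_R$, either
$s>R$, which forces $\ell\le L-2R+O(1)$, or the nearest point of the axis has
height above $e^R$.

On the modular surface, the classes with $\ell\le j$ have
$\sum\ell_0\ll e^j$. The part of this length lying above height $e^R$ is
$O(je^{j-R})$. Indeed, each excursion above that height has length $O(j)$, and
corresponds to a matrix
$\left(\begin{smallmatrix}a&*\\c&t-a\end{smallmatrix}\right)$ with
$t\ll e^{j/2}$, $0<|c|<te^{-R}$, and $a$ taken modulo $c$. Since $a$ determines
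$t$ modulo $c$, there are $O(e^{j-R})$ such matrices. On $S$ both bounds are
multiplied by at most $V$. Summing over $j\le L+2$ gives
\begin{equation}\label{eq:outside}
\int_{\widehat S\setminus\cU_R}|\cK|\ \ll\ VLe^{L-R}.
\end{equation}

\smallskip
{\it Step 3: the tail of $\varphi$.} Given any $R\ge1$, apply \eqref{eq:inside}
at $R+1$ and \eqref{eq:outside} at $R$, with $L=9R/\sigma$ and with $w$ a
translate of a fixed non-negative bump. Then $H_0\gg e^{(1-\alpha)L}$, so
$$
\int_{\cU_{R+1}\setminus\cU_R}\varphi^2\ \ll\ V^3Re^{-R+9\alpha R/\sigma}
\ \ll\ V^3e^{-R/2}.
$$
Summing over shells, $\int_{\cU_R}\varphi^2=1+O(V^3e^{-R/2})$.

Now return to the given $L$ and $w$, and take $R=\sigma L/9$. The last estimate
and \eqref{eq:H0}--\eqref{eq:outside} prove the proposition.
\end{proof}

\section{Construction of $\nu_D$ and the Uniformity Theorem}\label{sec:setup}

\subsection{Construction of the weight $\nu_D$}\

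Let $m$ be a large prime. A {\bf marking} of a lattice $\gL$ is a line
$\mu\subset\gL\otimes\F_{m^2}$. There are two types: the $m+1$ lines defined over
$\F_m$, and the $m^2-m$ others. The group $\SL_2(\F_m)$ is transitive on each
type. A sublattice of index prime to $m$ has the same markings as $\gL$.

Fix a type. The marked lattices of this type form a space
$\cX_*=\G_*\backslash\PSL_2(\R)$, where $\G_*\supset\G(m)$. A non-trivial
unipotent element of $\SL_2(\F_m)$ has $2$ orbits on markings of the first type,
and $m-1$ on those of the second. So $\G_*$ has at most $\frac2m[\G(1):\G_*]$
cusps. For each cusp choose one Farey edge ending there, and let $\cL_*$ consist
of the $\G_*$-translates of these edges. Let $P_*$ be the function $P$ for
$(\G_*,\cL_*)$.

\begin{lem}\label{lem:low}
Every uncut closed geodesic of $\cX_*$ projects into the compact set
$\cY_m:=\{\hgt\le m/2\}\subset\cX$. Moreover, $1-P_*(1)\ll m^{-1/2}$, with an
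absolute implied constant.
\end{lem}
\begin{proof}
For any $\g\in\G(1)$, the family $\g\cL_*$ contains a vertical line and is
invariant under $z\mapsto z+m$. A semicircle avoiding it has radius at most
$m/2$. This proves the first claim.

A given Farey edge is carried into $\cL_*$ by a proportion at most $4/m$ of the
cosets $\G_*\g$. A unit segment starting at height at most $\sqrt m$ meets
$O(\sqrt m)$ Farey edges, and the remaining starting points have measure
$O(m^{-1/2})$. This proves the second.
\end{proof}

By Lemmas \ref{lem:gap} and \ref{lem:escape}, $(\G_*,\cL_*)$ has an escape rate,
which from now on we denote by $\alpha$, and $0<\alpha\ll m^{-1/2}$.

Given $D$, fix a root $\zeta\in\F_{m^2}$ of $x^2-t_Dx+1$. Use the first type of
marking if $\zeta\in\F_m$, and the second otherwise. If $\gL$ has discriminant
$D$, call a marking of this type {\bf admissible} when $a_{\ell_D}$ acts on it by
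$\zeta$. There is at least one. For $x\in\Cl(D)$, take any $\gL$ on the geodesic
$x$ and set
\begin{equation}\label{eq:nu}
\nu_D(x)\ :=\ e^{\alpha\ell_D}\E_{\mu\text{ admissible}}
\bo_{\{\text{the orbit of }(\gL,\mu)\text{ is uncut}\}}.
\end{equation}
By Lemma \ref{lem:low}, $\nu_D$ is supported on geodesics contained in $\cY_m$.
If $m\nmid u_D$, the admissible marking is unique, and $\nu_D$ is a multiple of
the indicator function of a set of low-lying classes.

\subsection{The Uniformity Theorem}\

\begin{thm}[The Uniformity Theorem]\label{thm:unif}
Given $k\ge2$ and $n\ge1$, there is a $\kappa=\kappa(k,n)>0$ such that the
following holds for any $\eta>0$ and any prime $m\ge m_0(k,n,\eta)$. For all but
$O(X^{1-\kappa})$ discriminants with $t_D<X$, the non-zero values of $\nu_D$ lie
in $[2,t_D^\eta]$, and
$$
\|\nu_D-1\|_{k,n}\ \le\ t_D^{-\kappa}.
$$
\end{thm}

It is essential that $\kappa$ does not depend on $m$. This is where the absolute
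gap of Lemma \ref{lem:gap} is used.

\subsection{The Decomposition}\

The two types are treated separately, so fix one. Let $L$ be a large parameter,
and put
\begin{equation}\label{eq:param}
\theta=\frac\sigma{200kn},\qquad Y=e^{\theta L},\qquad
\beta=\min\Big(\frac\theta{10},\frac\eta2\Big).
\end{equation}
By Lemmas \ref{lem:escape} and \ref{lem:low}, we may take $m$ so large that
\begin{equation}\label{eq:m}
\begin{gathered}
\text{Lemma \ref{lem:escape} applies, with escape rate at most }2^{-k}\beta,\\
\text{to every cut surface with }1-P(1)\le2^k(1-P_*(1)).
\end{gathered}
\end{equation}
In particular $2^k\alpha\le\beta$. For $1\le i\le k$, let $\cP_i$ be the set of
primes in $(2^iY,2^{i+1}Y]$, and let
$$
\cS_i(\gL,\ell)=\bigcup_{p\in\cP_i}S_p(\gL,\ell).
$$
Let $w\ge0$ be a translate of a fixed smooth bump, supported in $[L-1,L+1]$ and
equal to $1$ on $[L-\frac12,L+\frac12]$. Write
$$
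g_\ell(\gL,\mu)=e^{\alpha\ell}\,
\bo_{\{\text{the orbit of }(\gL,\mu)\text{ is uncut}\}}-1 .
$$
The sum to be estimated is
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{(\gL,\ell)}\ell_0\,w(\ell)\sum_{\mu}\
\sum_{\substack{\gL_i^0,\gL_i^1\in\cS_i(\gL,\ell)\\1\le i\le k}}\
\prod_{\omega\in\{0,1\}^k}
g_\ell\big(\gL_1^{\omega_1}\cap\dots\cap\gL_k^{\omega_k},\mu\big).
\end{equation}
Here $(\gL,\ell)$ runs over all periodic pairs, and $\mu$ over all markings of
our type which are stable under $a_\ell$. For each $(\gL,\ell)$ and $\mu$, the
innermost sum is a multiple of a power of a box norm, so it is non-negative.

Let $p_i^j\in\cP_i$ be the prime dividing the index of $\gL_i^j$, and let
$\Sigma(\bp)$ be the contribution of a given tuple $\bp=(p_i^j)$. We split
$$
\Sigma=\cM+\cE,
$$
where $\cM$ collects the tuples whose $2k$ primes are distinct.

\section{Main Term Analysis}\label{sec:main}

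This section proves that the main terms cancel.

\begin{thm}\label{thm:M}
We have $\cM\ll Le^LY^{2k-\sigma/2}$.
\end{thm}

Fix a tuple $\bp$ of distinct primes. Let $\cX_\bp$ be the space of marked
lattices $(\gL,\mu)$ together with sublattices $\gL_i^j$ having cyclic quotients
of order $(p_i^j)^n$. By the Chinese remainder theorem, $\SL_2(\Z)$ is
transitive on such data. So $\cX_\bp=\G_\bp\backslash\PSL_2(\R)$, where $\G_\bp$
is a congruence subgroup of index $O(Y^{2kn})$. For each $\omega\in\{0,1\}^k$
there is an equivariant, hence measure preserving, map
$$
\pi_\omega:\cX_\bp\to\cX_*,\qquad
(\gL,\mu,(\gL_i^j))\mapsto
(\gL_1^{\omega_1}\cap\dots\cap\gL_k^{\omega_k},\mu).
$$
It is induced by left multiplication by an integer matrix $h_\omega$ of positive
determinant $O(Y^{kn})$. For $\Omega\subset\{0,1\}^k$, put
$$
\cL_\Omega=\bigcup_{\omega\in\Omega}h_\omega^{-1}\cL_* .
$$
A ball of radius $R\ge1$ about $z$ is covered by $O(e^R)$ unit balls, and so
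meets $O(\hgt(z)e^{2R})$ Farey edges. Also
$\hgt(h_\omega z)\le\det(h_\omega)\hgt(z)$. Hence $(\G_\bp,\cL_\Omega)$ is a cut
surface of size
\begin{equation}\label{eq:V}
V\ll Y^{2kn}.
\end{equation}
Its survival probability $P_\Omega$ satisfies
$1-P_\Omega(1)\le2^k(1-P_*(1))$. By \eqref{eq:m}, it has an escape rate
$\alpha_\Omega\le\beta$.

\begin{prop}\label{prop:add}
For every $\Omega$, we have $\alpha_\Omega=|\Omega|\,\alpha+O(Y^{-\sigma/2})$.
\end{prop}
\begin{proof}
Let $\cX'$ be $\cX_*$, or a space defined like $\cX_\bp$ with fewer primes. Let
$p\ne m$ be a prime not among those. The Hecke operator $T_p$ on $L^2(\cX')$
averages over the sublattices $\gL'\subset\gL$ with quotient $\Z/p^n$. Here
$\gL'$ inherits the marking and the sublattices $\gL'\cap\gL_i^j$. This operator
fixes constants and preserves integrals, and
\begin{equation}\label{eq:hecke}
\|T_pf\|_2\ \ll_n\ p^{-1/4}\|f\|_2\qquad\text{if }\int f=0,
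\end{equation}
uniformly in $\cX'$. This is the Gelbart--Jacquet bound \cite{GJ78}, in the form
used in \cite{COU01}. Note that $\cX'$ is an adelic quotient of $\PGL_2$ whose
level subgroup has surjective determinant, so the only one-dimensional
representation occurring is the trivial one.

We claim that for every measurable $E\subset\cX_*$,
\begin{equation}\label{eq:indep}
\int_{\cX_\bp}\prod_{\omega\in\Omega}\bo_E\circ\pi_\omega
\ =\ \Big(\int_{\cX_*}\bo_E\Big)^{|\Omega|}+O(Y^{-1/2}),
\end{equation}
uniformly in $E$, all measures being probability measures. We use induction on
$k$, the case $k=0$ being trivial. Let $\cX'$ be the space obtained by forgetting
$\gL_k^0$ and $\gL_k^1$. Splitting $\Omega$ according to the value of $\omega_k$
gives two products $F_0,F_1$ of the same kind on $\cX'$. Over a point of $\cX'$,
the two forgotten sublattices are independent and uniformly distributed. So the
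left side of \eqref{eq:indep} equals
$$
\int_{\cX'}(T_{p_k^0}F_0)(T_{p_k^1}F_1)
\ =\ \int_{\cX'}F_0\int_{\cX'}F_1+O(Y^{-1/2}),
$$
by \eqref{eq:hecke}. The claim follows.

Take for $E$ the set of vectors whose segment of length $T$ is uncut. Then
\eqref{eq:indep} reads $P_\Omega(T)=P_*(T)^{|\Omega|}+O(Y^{-1/2})$. Apply Lemma
\ref{lem:escape} on both sides. For $T=\log Y$ and $T=2\log Y$ this gives
$$
c_\Omega\,e^{-\alpha_\Omega T}\ =\ c_*^{|\Omega|}e^{-|\Omega|\alpha T}
\big(1+O(Y^{2\beta-\sigma})\big),
$$
with $c_\Omega,c_*\asymp1$ independent of $T$. Divide one relation by the other,
and use $2\beta\le\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
The points of $\cX_\bp$ fixed by $a_\ell$ are exactly the data
$(\gL,\mu,(\gL_i^j))$ occurring in $\Sigma(\bp)$. The weight $\ell_0$ is the
length of the orbit of $\gL$, and the covering $\cX_\bp\to\cX$ preserves length
along orbits. So $\Sigma(\bp)$ is a sum over the hyperbolic classes of $\G_\bp$,
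each weighted by its primitive length in $\G_\bp$. Expanding the product over
$\omega$,
$$
\Sigma(\bp)=\sum_{\Omega}(-1)^{|\Omega|}
\sum_{\text{uncut by }\cL_\Omega}\ell_0\,w(\ell)\,e^{|\Omega|\alpha\ell}.
$$
By Proposition \ref{prop:pgt} and \eqref{eq:V}, the inner sum is
$$
\int w(s)\,e^{(1+|\Omega|\alpha-\alpha_\Omega)s}\,ds
+O\big(Y^{6kn}e^{(1+\beta-\sigma/18)L}\big).
$$
Since $Y^{6kn}=e^{3\sigma L/100}$, the error is $O(e^L/Y)$ by \eqref{eq:param}.
By Proposition \ref{prop:add}, the integral equals
$$
\int w(s)e^s\,ds+O(Le^LY^{-\sigma/2}).
$$
The first term does not depend on $\Omega$, and disappears in the alternating
sum. Thus $\Sigma(\bp)\ll Le^LY^{-\sigma/2}$. There are $O(Y^{2k})$ tuples.
\end{proof}

\section{Error Term Analysis}\label{sec:err}

The tuples with a repeated prime are few, and a trivial bound suffices for each.

\begin{prop}\label{prop:E}
We have $\cE\ll e^LY^{2k-1/2}$.
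\end{prop}
\begin{proof}
There are $O(Y^{2k-1})$ such tuples; fix one. The product in \eqref{eq:Sigma} is
$O(e^{\beta L})$, and there are $O(1)$ markings. Each prime occurs in $\bp$ at
most twice. By Lemma \ref{lem:local}(a), the sublattices can therefore be chosen
in $O(q)$ ways, where $q$ is the largest divisor of $t^2-4$ of the form
$\prod_pp^{2j_p}$ with $0\le j_p\le n$. Here $p$ runs over the distinct primes in
$\bp$.

There are $O(1)$ possible values of $q$, and each is
$O(Y^{4kn})=O(e^{L/2})$. For each of them, $O(e^{L/2}/q)$ traces $t\ll e^{L/2}$
satisfy $q\mid t^2-4$. With \eqref{eq:class} we find
$\Sigma(\bp)\ll e^{(1+\beta+\vep)L}$. Finally, $e^{\beta L}\le Y^{1/10}$.
\end{proof}

\section{Proof of the Uniformity Theorem}\label{sec:unif}

By \eqref{eq:nu}, the non-zero values of $\nu_D$ lie between
$m^{-2}e^{\alpha\ell_D}$ and $e^{\alpha\ell_D}\le t_D^{2\alpha}$. As
$0<2\alpha\le\eta$, they lie in $[2,t_D^\eta]$ for all but finitely many $D$.

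For the norm bound, it suffices to treat the discriminants of our fixed type with
$|\ell_D-L|\le1/2$, and then to sum over integers $L$. Put $X=e^{L/2}$, so that
$t_D\asymp X$ and $Y=X^{2\theta}$. Theorem \ref{thm:M} and Proposition
\ref{prop:E} give
\begin{equation}\label{eq:total}
\Sigma\ \ll\ X^{2+\vep}\,Y^{2k-\sigma/2}.
\end{equation}
Call $D$ {\bf good} if it has the three properties in Lemma \ref{lem:good} for
each $\cP_i$, with $U=Y^{\sigma/8}$. All but $O(X^{1+\vep}Y^{-\sigma/16})$ of our
discriminants are good.

Let $D$ be good. By Lemma \ref{lem:local}(b), there are sets $A_i$ of ideals
$\fp^n$, with $|A_i|\gg Y/\log Y$, such that
$$
\cS_i(\gL,\ell_D)=\{\fa\gL:\fa\in A_i\}
$$
for every $\gL$ of discriminant $D$. Ideals from different $A_i$ are coprime, so
$\bigcap_i\fa_i\gL=\fa_1\cdots\fa_k\gL$. This lattice has the same admissible
markings as $\gL$. Hence, if $\gL$ lies on $x$,
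$$
(\nu_D-1)\big(x+[\fa_1]+\dots+[\fa_k]\big)
=\E_{\mu\text{ admissible}}
g_{\ell_D}\big(\fa_1\gL\cap\dots\cap\fa_k\gL,\mu\big).
$$
Take box norms on $A_1\times\dots\times A_k$. Since $\|\cdot\|_\square^{2^k}$ is
convex and non-negative, the pairs $(\gL,\ell_D)$ of discriminant $D$ contribute
to \eqref{eq:Sigma} at least
$$
h(D)\ell_D\cdot B(\nu_D-1;A_1,\dots,A_k)\prod_i|A_i|^2 .
$$
Here we view $A_i$ as a multiset of classes, and as such it lies in $n\Cl(D)$.
Also $\sqrt D\gg X/U$. By Lemma \ref{lem:mono}(a) and \eqref{eq:class}, the
contribution is therefore
$$
\gg\ X^{1-\vep}\,U^{-1}\,Y^{2k}\,\|\nu_D-1\|_{k,n}^{2^k}.
$$
All other periodic pairs contribute non-negatively, so \eqref{eq:total} implies
$$
\sum_{D\text{ good}}\|\nu_D-1\|_{k,n}^{2^k}\ \ll\ X^{1+\vep}\,Y^{-3\sigma/8}.
$$
Thus $\|\nu_D-1\|_{k,n}^{2^k}\le Y^{-\sigma/4}$ for all but
$O(X^{1+\vep}Y^{-\sigma/8})$ good discriminants. Theorem \ref{thm:unif} follows,
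with
$$
\kappa=2^{-k-3}\sigma\theta,
$$
which depends only on $k$ and $n$. \qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:final}

\subsection{Proof of the Main Theorem}\

This is the generalized von Neumann argument of \cite{Gow01,GT10}, with the
torsion kept in view. For $i\ne j$, choose $v_{ij}\in\Z^d$ such that
$$
\psi_j(v_{ij})=0,\qquad c_{ij}:=\psi_i(v_{ij})\ne0 .
$$
Let $n$ be a positive common multiple of $r!$ and all the $c_{ij}$. Put
$k=\max(2,r-1)$ and $\kappa=\kappa(k,n)$. Apply Theorem \ref{thm:unif} with
$\eta'=\min(\eta,\kappa)/(2r)$ in place of $\eta$, and take $\cY=\cY_m$. Let $D$
be a discriminant outside the exceptional set, with $t=t_D$ large. Write
$\cG=\Cl(D)$ and $g=\nu_D-1$.

By telescoping,
$$
\E_{\bx\in\cG^d}\prod_{i=1}^r\nu_D(b_i+\psi_i(\bx))-1
=\sum_{i=1}^r\E_{\bx\in\cG^d}g(b_i+\psi_i(\bx))
\prod_{j<i}\nu_D(b_j+\psi_j(\bx)).
$$
In the $i$th term, replace $\bx$ by $\bx+\sum_{j\ne i}v_{ij}y_j$ and average over
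$y_j\in\cG$. The $j$th factor does not depend on $y_j$. The argument of $g$
becomes
$$
b_i+\psi_i(\bx)+\sum_{j\ne i}c_{ij}y_j .
$$
Since $\psi_i$ has coprime coefficients, $b_i+\psi_i(\bx)$ is uniformly
distributed in $\cG$. By \eqref{eq:box} and H\"older's inequality, the $i$th term
has absolute value at most
$$
t^{r\eta'}B\big(g;(c_{ij}\cG)_{j\ne i}\big)^{1/2^{r-1}} .
$$
As $n\cG\subset c_{ij}\cG$, Lemma \ref{lem:mono}(a),(b) bound this by
$t^{r\eta'}\|g\|_{k,n}\le t^{-\kappa/2}$. If $r=1$, the same bound follows from
Lemma \ref{lem:mono}(b) alone. We have proved the asymptotic formula
\begin{equation}\label{eq:asymp}
\E_{\bx\in\cG^d}\prod_{i=1}^r\nu_D(b_i+\psi_i(\bx))\ =\ 1+O(t^{-\kappa/2}),
\end{equation}
uniformly in $b_1,\dots,b_r$. The product is at most $t^{\eta/2}$, and it
vanishes unless all $r$ classes are low-lying. Theorem \ref{thm:1} follows. \qed

\subsection{Proof of Corollary \ref{cor:1}}\

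Apply the preceding argument, with $\eta\le\kappa$, to the forms $x+jy$
($0\le j<r$) for (i), and to the forms $\sum_{i\in I}x_i$ ($I\ne\emptyset$) for
(ii). It remains to discard the degenerate solutions.

The weight $\nu_D$ takes no value in $(0,2)$, so $|g|\ge1$ everywhere. Lemma
\ref{lem:mono}(b),(c) then give
$$
h(D)\ \ge\ |n\cG|\ \ge\ t^{4\kappa}.
$$
If two terms of a progression coincide, then $ny=0$. This holds for a proportion
$1/|n\cG|$ of the pairs $(x,y)$. Two given subset sums coincide for a proportion
$1/h(D)$ of the tuples $(x_1,\dots,x_r)$. In both cases the degenerate tuples
form a proportion $O(t^{-4\kappa})$ of all tuples, whereas the low-lying ones
form a proportion at least $t^{-\kappa}$. Taking the larger of the two compact
sets and the smaller of the two exponents completes the proof. \qed

\begin{thebibliography}{ELMV09}

\bibitem[BK17]{BK17}
J.~Bourgain and A.~Kontorovich,
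\emph{Beyond expansion II: low-lying fundamental geodesics},
J. Eur. Math. Soc. 19 (2017), 1331--1359.

\bibitem[BK18]{BK18}
J.~Bourgain and A.~Kontorovich,
\emph{Beyond expansion IV: traces of thin semigroups},
Discrete Anal. (2018), Paper No.~6.

\bibitem[BK19]{BK19}
J.~Bourgain and A.~Kontorovich,
\emph{Beyond expansion III: reciprocal geodesics},
Duke Math. J. 168 (2019), 3413--3435.

\bibitem[COU01]{COU01}
L.~Clozel, H.~Oh and E.~Ullmo,
\emph{Hecke operators and equidistribution of Hecke points},
Invent. Math. 144 (2001), 327--351.

\bibitem[Duk88]{Duk88}
W.~Duke,
\emph{Hyperbolic distribution problems and half-integral weight Maass forms},
Invent. Math. 92 (1988), 73--90.

\bibitem[ELMV09]{ELMV09}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh,
\emph{Distribution of periodic torus orbits on homogeneous spaces},
Duke Math. J. 148 (2009), 119--174.

\bibitem[EMV]{EMV13}
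J.~Ellenberg, Ph.~Michel and A.~Venkatesh,
\emph{Linnik's ergodic method and the distribution of integer points on
spheres}, arXiv:1001.0897.

\bibitem[Gam02]{Gam02}
A.~Gamburd,
\emph{On the spectral gap for infinite index ``congruence'' subgroups of
$\SL_2(\Z)$}, Israel J. Math. 127 (2002), 157--200.

\bibitem[GJ78]{GJ78}
S.~Gelbart and H.~Jacquet,
\emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and
$\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem[Gow01]{Gow01}
W.~T.~Gowers,
\emph{A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem[GT10]{GT10}
B.~Green and T.~Tao,
\emph{Linear equations in primes},
Ann. of Math. 171 (2010), 1753--1850.

\bibitem[HM06]{HM06}
G.~Harcos and Ph.~Michel,
\emph{The subconvexity problem for Rankin--Selberg $L$-functions and
equidistribution of Heegner points. II}, Invent. Math. 163 (2006), 581--655.

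\bibitem[Iwa02]{Iwa02}
H.~Iwaniec,
\emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Mag15]{Mag15}
M.~Magee,
\emph{Quantitative spectral gap for thin groups of hyperbolic isometries},
J. Eur. Math. Soc. 17 (2015), 151--187.

\bibitem[Mer13]{Mer13}
P.~Mercat,
\emph{Construction de fractions continues p\'eriodiques uniform\'ement
born\'ees}, J. Th\'eor. Nombres Bordeaux 25 (2013), 111--146.

\bibitem[Pop06]{Pop06}
A.~Popa,
\emph{Central values of Rankin $L$-series over real quadratic fields},
Compos. Math. 142 (2006), 811--866.

\bibitem[Sar82]{Sar82}
P.~Sarnak,
\emph{Class numbers of indefinite binary quadratic forms},
J. Number Theory 15 (1982), 229--247.

\bibitem[Sar07]{Sar07}
P.~Sarnak,
\emph{Reciprocal geodesics}, in: Analytic Number Theory,
Clay Math. Proc. 7, Amer. Math. Soc., 2007, 217--237.

\bibitem[Sel65]{Sel65}
A.~Selberg,
\emph{On the estimation of Fourier coefficients of modular forms},
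Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 1--15.

\bibitem[Shk26]{Shk26}
I.~D.~Shkredov,
\emph{On some results of Korobov and Larcher and Zaremba's conjecture},
arXiv:2603.14116.

\bibitem[Ven10]{Ven10}
A.~Venkatesh,
\emph{Sparse equidistribution problems, period bounds and subconvexity},
Ann. of Math. 172 (2010), 989--1094.

\bibitem[Zha26]{Zha26}
X.~Zhang,
\emph{Expansion in $\SL_2(\Z/q\Z)$ and Zaremba's conjecture},
arXiv:2605.02518.

\end{thebibliography}

\end{document}
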